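\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\TS}{\texttt{TS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\key}{\mathrm{key}}
\SetKwFor{ParFor}{parallel foreach}{do}{end}
\DontPrintSemicolon

\title{A Short Proof of the Optimal Bounds\\ in the Binary-Forking Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of a theorem of Blelloch, Fineman, Gu and Sun: sorting, semisorting, list and tree contraction, random permutation, range minima and the ordered-set operations all have work-optimal algorithms with $O(\log n)$ span in the binary-forking model. The largest saving is for ordered sets. We use one recursion to send the smaller set down the larger tree and another to update the tree, and the costs follow from a telescoping sum. A single lemma contracts both lists and trees, and the span of sorting follows from one induction on an exponential moment. Every bound of the original theorem is retained, including the worst-case ones.
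\end{abstract}

\section{Introduction}

In this paper we revisit the basic algorithms of the binary-forking model. Here asynchronous threads share a memory, a thread can create only one new thread per step, and the only atomic update is test-and-set (\TS). Starting or synchronizing $n$ threads costs $\Theta(\log n)$ span, so running a PRAM algorithm round by round loses a logarithmic factor. Blelloch, Fineman, Gu and Sun~\cite{BFGS} showed that this loss can be avoided for seven fundamental problems. We give a simpler proof of their result.

\begin{theorem}[Main Theorem~\cite{BFGS}]\label{thm:main}
Each problem in Table~\ref{tab} has a binary-forking algorithm with the optimal work and span shown there.
\end{theorem}

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\hline
Problem & Section & Work & Span\\
\hline
List contraction and ranking & \ref{sec:list} & $O(n)$ & $O(\log n)$ whp\\
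Sorting & \ref{sec:sort} & $O(n\log n)$ expected & $O(\log n)$ whp\\
Semisorting & \ref{sec:sort} & $O(n)$ expected & $O(\log n)$ whp\\
Union, intersection, difference & \ref{sec:set} & $O(m\log(\frac nm+1))$ & $O(\log n)$\\
Random permutation & \ref{sec:perm} & $O(n)$ expected & $O(\log n)$ whp\\
Range minima, with $O(1)$ per query & \ref{sec:rmq} & $O(n)$ & $O(\log n)$\\
Tree contraction & \ref{sec:tree} & $O(n)$ & $O(\log n)$ whp\\
\hline
\end{tabular}
\caption{Unqualified bounds hold in the worst case. The two ordered sets have sizes $m\le n$, and the algorithms for them synchronize only by joining.}\label{tab}
\end{table}

The simplification comes from three changes.

\emph{Ordered sets.} The proof in~\cite{BFGS} splits both trees about $\sqrt n$ ways, runs separate base-case algorithms, assembles an unbalanced tree containing dead nodes, and repairs it. The analysis takes ten lemmas. We never split a tree or create a dead node, and we need two lemmas. The main observation is that one merge, of span $O(\log 2u)$, moves $u$ sorted keys down into subtrees that are lighter by a factor of $2u$. The spans of these merges telescope.

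\emph{Contraction.} We attach threads to edges, and remove a node once it has collected all of its edges. This gives one algorithm and one correctness proof for lists and trees. For trees we use deterministic priorities, so the probabilistic analysis of tree contraction that~\cite{BFGS} imports from~\cite{SGBFG} is no longer needed.

\emph{Sorting.} We drop oversampling, and replace the level-by-level analysis of restarts with one induction. Semisorting and random permutation then both reduce to integer sorting. We need neither the semisorting algorithm of~\cite{GSSB} nor the dependence structure of the sequential shuffle~\cite{SGBFG}.

Our sort uses $O(n\log n)$ space where that of~\cite{BFGS} uses $O(n)$; the theorem does not bound space. The original range-minimum construction is already simple, and we include it with the part that~\cite{BFGS} leaves to references.

\subsection{Related Work}

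The closest work is~\cite{BFGS}, which contains the only proof of the whole theorem that we know. Later papers strengthen individual parts. Ahmad et al.~\cite{Ahmad} sort without atomics and with high-probability work, using a recursive phase that leaves some items behind and a second phase that reinserts them. Hutton and Melrod~\cite{HM} semisort in linear work with high probability and polylogarithmic span. Later work on ordered sets is discussed in Section~\ref{sec:setrel}. Most of our ingredients are classical, and each section credits the ones it uses.

\section{Model and Primitives}\label{sec:model}

\paragraph{The binary-forking model.}
We use the model of~\cite{BFGS}. Each thread is a RAM with $O(\log n)$-bit words. In one step it can also fork a child, allocate memory, or draw a uniform random integer from a word-sized range. The instruction \TS{} atomically sets a flag to $1$ and returns its old value. The \emph{work} is the number of instructions executed, and the \emph{span} is the length of the longest chain of dependent instructions. Memory operations are interleaved by a scheduler, which may see all random choices made so far.

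A bound $O(f(n))$ holds \emph{with high probability} (whp) if, for every $k\ge1$, the bound $O(kf(n))$ holds with probability at least $1-n^{-k}$. Logarithms are binary, and inputs of constant size are handled sequentially.

\paragraph{Joining.}
Two threads join by applying \TS{} to a common flag, and the second to arrive continues. With forks and joins, divide-and-conquer gives the following primitives in $O(N)$ work and $O(\log N)$ span on $N$ items (see, e.g.,~\cite{BGS}): parallel loops, prefix sums and prefix minima, \emph{packing} selected entries of an array, and building a perfectly balanced tree from an array.

\emph{Merging} two sorted arrays has the same cost. Every $\lceil\log N\rceil$-th element of either array, starting with the first, locates itself in the other array by binary search, and then merges sequentially up to the next such element. Finally, a binary tree with $N$ nodes and height $h$ can be \emph{flattened} into its in-order sequence in $O(N)$ work and $O(h+1)$ span, by computing sizes bottom-up and positions top-down.

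\paragraph{Facts from probability.}
We use three standard results.
\begin{enumerate}
\item[(F1)] A binomial variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$ (the Chernoff bound).
\item[(F2)] For independent uniform reals $U_1,U_2,\dots$, the events ``$U_i$ exceeds all earlier terms'' are independent and have probabilities $1/i$~\cite{Renyi}.
\item[(F3)] Let $r\le\omega$, and let $a$ be a random odd $\omega$-bit integer. The hash function $x\mapsto\lfloor(ax\bmod 2^\omega)/2^{\omega-r}\rfloor$ maps two given distinct $\omega$-bit keys to the same value with probability at most $2/2^r$~\cite{DHKP}.
\end{enumerate}

\paragraph{Optimality.}
The matching lower bounds are the usual ones. Sorting needs $\Omega(n\log n)$ comparisons, the set operations need $\Omega(m\log(\frac nm+1))$~\cite{HL}, and the other problems need $\Omega(n)$ work. A computation of span $S$ has $O(2^S)$ instructions, so $\Omega(n)$ work forces $\Omega(\log n)$ span. For sets, following pointers to a deepest key already takes $\Omega(\log n)$ steps. It remains to prove the upper bounds.

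\section{List Contraction}\label{sec:list}

Given linked lists with $n$ elements in total, list contraction splices out all elements, never two neighbors at once. List ranking asks for the position of each element in its list. As in~\cite{SGBFG,BFGS}, we remove an element when its random priority is a local minimum, and as in~\cite{BFGS} the last thread to arrive performs the removal. We phrase this in terms of the ownership of edges, in the manner of Chandy and Misra~\cite{CM}, so that it also applies to trees.

Consider a rooted forest whose roots and leaves have priority $\infty$. The other nodes are \emph{inner}. They have distinct finite priorities and one or two children. If an inner node $v$ has two children, one is designated \emph{light}, and we require that
\begin{equation}\label{eq:light}
\text{every inner node in the light subtree of $v$ has smaller priority than $v$.}
\end{equation}
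To \emph{remove} $v$, we delete its light child, if it has one, and replace its two remaining edges by a single edge. The light child must be a leaf at that time. Thus a removal is a splice or a rake.

Each inner node has a slot for each incident edge, and two flags that are initially $0$. An edge is an immutable record of its two endpoints and its slot at each. A new edge inherits its slots from the edges it replaces. Algorithm~\ref{alg:contract} hands every edge to its endpoint of smaller priority. A removal only reads the edges stored at $v$ and creates a new record, so application data such as partial sums can be kept on the edges.

\begin{algorithm}[h]
\caption{\textsc{Contract}}\label{alg:contract}
\ParFor{\upshape edge $e$ of the input forest}{
  \While{\upshape $e$ has an inner endpoint}{
    $v\gets$ the endpoint of $e$ with smaller priority\;
    store $e$ in its slot at $v$\;
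    \lIf{\upshape $\TS(v.\mathit{flag}_1)=0$}{\textbf{break}}
    \lIf{\upshape $v$ has two children and $\TS(v.\mathit{flag}_2)=0$}{\textbf{break}}
    remove $v$, and let $e$ be the new edge\;
  }
}
\end{algorithm}

For inner nodes $v$ and $x$ of the same input tree, say that $v$ \emph{dominates} $x$ if $v$ has the largest priority on the path from $x$ to $v$. This relation is reflexive and transitive. Let $H$ be the largest number of dominators of any node. A \emph{chain} is a sequence $v_1,\dots,v_t$ in which the edge created by removing $v_i$ is stored at $v_{i+1}$.

\begin{lemma}\label{lem:contract}
On a forest with $N$ nodes, Algorithm~\ref{alg:contract} removes all inner nodes in $O(N)$ work and $O(\log N+H)$ span. Every chain has at most $H$ nodes.
\end{lemma}

\begin{proof}
Each flag stops exactly one thread. So a thread gets past the flags of $v$ only after $\deg(v)$ edges have been stored there, and then exactly one thread does. By induction over the removals, an edge stored at $v$ stays in the forest until $v$ is removed, because its other endpoint cannot collect it. Hence each slot is filled at most once, and when $v$ is removed it holds all of its current edges. It then has smaller priority than all its neighbors, so by~\eqref{eq:light} its light child, if any, is a leaf. Every removal is therefore valid. No inner node survives, since the survivor of least priority would have received all of its edges. Each iteration ends a thread or removes a node, so the work is $O(N)$.

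Again by induction, each edge stands for a path of the input whose interior nodes have smaller priority than both ends. In a chain, therefore, $v_{i+1}$ dominates $v_i$. All nodes of the chain then dominate $v_1$, so $t\le H$. The nodes removed by one thread form a chain, which gives the span.
\end{proof}

\begin{theorem}\label{thm:list}
List contraction and list ranking take $O(n)$ work in the worst case and $O(\log n)$ span whp.
\end{theorem}

\begin{proof}
Each element marks its successor, which identifies the heads. Add a sentinel at both ends of each list and view it as a rooted path. Give the elements independent uniform priorities from $\{1,\dots,n\}$, break ties by address, and run Algorithm~\ref{alg:contract}. Let each new edge remember the removed element and the two edges it replaces. The last edge of a list is then the root of a binary tree that holds the list in order. Upward paths in this tree are chains, so flattening it gives the ranks in linear work and $O(H)$ span.

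It remains to bound $H$. Fix an element $x$ and a direction, and write the successive priorities beyond $x$ as $p_i=\lceil nU_i\rceil$, with $U_i$ uniform in $(0,1]$. If the $i$-th element dominates $x$, then either $U_i$ exceeds all earlier $U_j$, or $p_i=\max_{j<i}p_j$. Let $R$ and $Z$ count the events of these two kinds. By (F2), $\E[2^R]\le\prod_{i\le n}(1+1/i)=n+1$. An event of the second kind has probability $1/n$ given the earlier terms, so $\E[2^Z]\le(1+1/n)^n<3$. Markov's inequality and a union bound over $x$ and the direction give $\Pr[H>4t]\le 2n(n+4)2^{-t}$ for integers $t\ge1$. Thus $H=O(\log n)$ whp.
\end{proof}

\section{Sorting}\label{sec:sort}

Like~\cite{BFGS}, we use a recursive sample sort~\cite{FM,Reischuk} in which items claim cells in their buckets with \TS. We place the items by linear probing. The standard interval argument for linear probing (see, e.g.,~\cite{PPR}) refers only to the starting cells, so it holds under every schedule.

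The procedure \textsc{Scatter} takes $s\ge2$ items with labels in $\{0,\dots,K\}$, and positive integer capacities $c_0,\dots,c_K$ with sum $C$. It lays out a cyclic table of $6c_j$ empty cells for each label $j$. Each item starts at a random cell of its table and applies \TS{} to consecutive cells until it wins one. If some item loses $\lceil3\log s\rceil+1$ times, it gives up and the procedure fails. Otherwise, packing the tables sorts the items by label.

\begin{lemma}\label{lem:scatter}
\textsc{Scatter} always takes $O(C+s\log s)$ work and $O(\log(C+s))$ span. If each label $j$ occurs at most $c_j$ times, it fails with probability at most $s^{-2}$ and its expected work is $O(C+s)$.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, fix an item with label $j$ and its starting cell, and suppose it loses its first $t$ probes. At that moment take the longest interval of occupied cells that ends at the $t$-th probe, and let $\ell\ge t$ be its length. The table is never full, so the cell before this interval is free. Hence all $\ell$ occupants started inside the interval. For each $\ell$ the interval is fixed, so this event has probability at most
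\[
\sum_{\ell\ge t}\binom{c_j}{\ell}\Bigl(\frac{\ell}{6c_j}\Bigr)^{\ell}\le\sum_{\ell\ge t}(e/6)^\ell\le2^{1-t}.
\]
An item thus makes $O(1)$ probes in expectation, and gives up with probability at most $s^{-3}$.
\end{proof}

The sort is Algorithm~\ref{alg:sort}. We break ties by input position. The constant $s_0\ge4$ is chosen so that $c\le s^{2/3}$ whenever $s>s_0$.

\begin{algorithm}[h]
\caption{\textsc{Sort}$(A)$}\label{alg:sort}
$s\gets|A|$,\quad $K\gets\lceil\sqrt s\,\rceil$,\quad $c\gets3K\lceil\log s\rceil$\;
\lIf{$s\le s_0$}{sort sequentially and \textbf{return}}
\Repeat{\upshape \textsc{Scatter} succeeds and no label occurs more than $c$ times}{
  draw $K$ independent uniform pivots from $A$, and sort them by comparing all pairs\;
  label each item with the number of pivots smaller than it, using binary search\;
  run \textsc{Scatter} with all capacities equal to $c$\;
}
\lParFor{\upshape nonempty bucket $A_j$ of items with equal label}{\textsc{Sort}$(A_j)$}
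\end{algorithm}

\begin{theorem}\label{thm:sort}
On $s\le n$ items, Algorithm~\ref{alg:sort} takes $O(s\log s)$ expected work and $O(\log n)$ span whp in $n$.
\end{theorem}

\begin{proof}
One iteration takes $O(s\log s)$ work and $O(\log s)$ span. Only the largest item of a bucket can be a pivot. So a bucket with more than $c$ items contains $c$ items, consecutive in sorted order, none of which is a pivot. This has probability at most $s(1-c/s)^K\le s^{-2}$. With Lemma~\ref{lem:scatter}, an iteration fails with probability at most $2s^{-2}\le1/s$. The number $N$ of iterations therefore satisfies $\Pr[N\ge j]\le s^{1-j}$.

The calls at recursion depth $d$ have disjoint inputs of size at most $s^{(2/3)^d}$. Their expected work is $O((2/3)^d s\log s)$, and these bounds sum to $O(s\log s)$.

The span $S$ is at most $aN\log s+\max_jS_j$, where $a$ is a constant and the $S_j$ are the spans of the recursive calls. Hence
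\[
2^{S/2a}\le s^{N/2}\sum_j2^{S_j/2a}.
\]
We show by induction that $\E[2^{S/2a}]\le bs^4$, where the constant $b$ covers $s\le s_0$. Conditioned on the execution up to the end of the loop, the sum has expectation at most
$b\sum_j|A_j|^4\le bs\,(s^{2/3})^3=bs^3$. Also
$\E[s^{N/2}]\le\sum_{j\ge1}s^{j/2}s^{1-j}\le2\sqrt s\le s$.
This completes the induction. By Markov's inequality, $S$ exceeds $2a((k+4)\log n+\log b)$ with probability at most $n^{-k}$.
\end{proof}

\paragraph{Semisorting.}
Here the keys are machine words, and the goal is only to make equal keys contiguous. We first check that the integer sort of Rajasekaran and Reif~\cite{RR} fits the model. Let $L=\lceil\log n\rceil$.

\begin{lemma}\label{lem:int}
Sorting $n$ integers from $[0,nL)$ takes $O(n)$ expected work and $O(\log n)$ span whp.
\end{lemma}

\begin{proof}
Let $Q=\lceil n/L^2\rceil$. We first sort by the remainder modulo $Q$, which we use as a label. Sample each item independently with probability $1/L$. Sort the sample by Theorem~\ref{thm:sort}, in $O(n)$ expected work, and read off the number $x_j$ of samples with label $j$. Run \textsc{Scatter} with capacities $c_j=2Lx_j+16L^2$, whose sum is $O(n)$ in expectation and $O(nL)$ always. If it fails, sort by label with Theorem~\ref{thm:sort} instead.

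Label $j$ can exceed its capacity only if $\E[x_j]>16L$ and $x_j<\E[x_j]/2$. By (F1) this has probability at most $e^{-2L}\le n^{-2}$. So with probability $1-O(1/n)$ all capacities suffice and \textsc{Scatter} succeeds. By Lemma~\ref{lem:scatter} the expected work is $O(n)$.

The quotient by $Q$ has three digits in base $L$, so three stable counting sorts finish the job. In each, every block of $L$ items counts its digits sequentially. A prefix sum over the $O(n)$ counters, ordered by digit and then by block, tells each block where to write its items. This takes $O(n)$ work and $O(\log n)$ span.
\end{proof}

\begin{theorem}\label{thm:semi}
Semisorting takes $O(n)$ expected work and $O(\log n)$ span whp.
\end{theorem}

\begin{proof}
Hash the keys by (F3), with $nL/2<2^r\le nL$, and sort by hash value using Lemma~\ref{lem:int}. Call a run of equal hash values \emph{mixed} if it contains two different keys. Mixed runs are found by comparing neighbors and taking prefix sums. Pack the other runs at the front, and sort the remaining items by key using Theorem~\ref{thm:sort}. An item lies in a mixed run with probability at most $2n/2^r\le4/L$, so this last sort takes $O(n)$ expected work.
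\end{proof}

\section{Ordered Set-set Operations}\label{sec:set}

This section treats sets stored in weight-balanced search trees, whose keys can only be compared. We prove the following.

\begin{theorem}\label{thm:set}
Given weight-balanced trees with $n$ and $m$ keys, $1\le m\le n$, a weight-balanced tree for their union, their intersection, or either difference can be computed deterministically in $O(m\log(\frac nm+1))$ work and $O(\log n)$ span. The algorithms synchronize only by joining and leave the inputs unchanged.
\end{theorem}

\subsection{Background and Related Work}\label{sec:setrel}

The join-based algorithms of~\cite{BFS} have optimal work and $O(\log m\log n)$ span. The $\sqrt n$-way method that reduced the span to $O(\log n)$ in~\cite{BFGS} was later used for B-trees~\cite{GGKS}. Lim~\cite{Lim} obtains the same bounds for 2-3 trees, even with bounded contention, by pipelining splits and joins. De Man and Dhulipala~\cite{DD} give simple set algorithms based on batch-parallel treaps. These use compare-and-swap and have randomized bounds, so they do not give Theorem~\ref{thm:set}.

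Our algorithm follows the older pattern of sending a batch down a tree and rebuilding some subtrees~\cite{Overmars,BGSS}. Rebuilding is combined with rotations in~\cite{BFGS}, and batches are moved several levels at a time in the $k$d-trees of~\cite{MSGS}. The point here is to let the local size of the batch determine both how far it moves and where to rebuild.

\subsection{Preliminaries}

Keys are stored in internal nodes, and we identify a node with its subtree. Each node stores its \emph{weight} $w(v)$, the number of its keys plus one. Thus external nodes have weight $1$, and weights add. Fix $0<\alpha\le1-1/\sqrt2$. A pair of weights $p,q$ is \emph{balanced} if both are at least $\alpha(p+q)$. A tree is \emph{weight-balanced} if all sibling pairs are balanced~\cite{NR}.\footnote{Requiring instead that the ratio of sibling weights be at least $\alpha$ amounts to using the parameter $\alpha/(1+\alpha)$, so that convention is covered too.} Such a tree has logarithmic height. Perfectly balanced trees qualify, since $\alpha<1/3$.

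Let $T$ be the larger tree, and flatten the smaller one into a sorted array $B$. Assign a subarray $B(v)$ to each node of $T$ as follows. The root gets $B$. An internal node $v$ passes the elements that are at most $\key(v)$ to its left child, and the rest to its right child. Let $u(v)=|B(v)|$, and call $v$ \emph{active} if $u(v)>0$.

\subsection{The Routing Algorithm}

The first step finds the endpoints of $B(v)$ for all active nodes and their children. We record them in a private copy of the upper part of $T$, whose nodes point to their originals. Algorithm~\ref{alg:route} is first called on the root.

\begin{algorithm}[h]
\caption{\textsc{Route}$(v)$, for an active internal node $v$ with $B(v)$ known}\label{alg:route}
$\tau\gets\max\{1,\ w(v)/(2u(v))\}$\;
copy the nodes of subtree $v$ with weight above $\tau$ (the \emph{top}) and their remaining children (the \emph{frontier})\;
flatten the top and merge its keys with $B(v)$, marking each element of $B(v)$ that equals one of them\;
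traverse the top downwards, using the ranks from the merge to split each $B(x)$ between the children of $x$\;
\lParFor{\upshape active internal frontier node $x$}{\textsc{Route}$(x)$}
\end{algorithm}

\begin{lemma}\label{lem:route}
Routing finds $B(v)$ for all active nodes and their children, and marks exactly the elements of $B$ that occur in $T$. It takes $O(m\log(\frac nm+1))$ work and $O(\log n)$ span.
\end{lemma}

\begin{proof}
Every active internal node lies in the top of some call. If $\key(x)\in B$, then $\key(x)\in B(x)$, so that call marks it. This proves correctness.

Consider one call, with $w=w(v)$ and $u=u(v)$. The frontier weights sum to $w$ and each exceeds $\alpha\tau\ge\alpha w/(2u)$, so the frontier and the top have $O(u)$ nodes. A child has at most $1-\alpha$ times the weight of its parent, so the top has height $O(\log 2u)$. Apart from its recursive calls, the call therefore takes $O(u)$ work and $O(\log2u)$ span. A recursive call on $x$ has $2\le w(x)\le\tau$, and hence
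\begin{equation}\label{eq:drop}
w(x)\le w/(2u).
\end{equation}

Along a sequence of nested calls, \eqref{eq:drop} bounds each term $\log2u$ but the last by $\log w-\log w(x)$. These terms sum to at most $\log(n+1)$, and the last is at most $\log 2m$. This gives the span.

For the work, charge $O(1)$ to each element of $B(v)$ in each call. By~\eqref{eq:drop}, the second call containing a given element has weight at most $(n+1)/(2m)\le n/m$, and each later one at least halves the weight. So each element is charged at most $1+\log(n/m)$ times.
\end{proof}

\subsection{The Update Algorithm}

The second step rebuilds the subtrees that receive many elements. Every other node stays close enough to balance for one single or double rotation to repair it. The following lemma is of a classical kind~\cite{NR,BM,BFS}, and we prove it for the whole range of $\alpha$. Let $\beta=\alpha(1-\alpha)$.

\begin{lemma}\label{lem:rotate}
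Let $P$ and $R$ be weight-balanced trees, each having at least a fraction $\beta$ of their total weight, and let $k$ be a key between them. A weight-balanced tree $\textsc{Link}(P,k,R)$ on all these keys can be formed in constant time, by creating at most three nodes.
\end{lemma}

\begin{proof}
We describe only the shape, since the order determines where the keys go. Scale the total weight to $1$. By symmetry let $R$ be the lighter tree, with weight $r\ge\beta$. If $r\ge\alpha$, return $(P,R)$. Otherwise $P$ is heavier than $R$, so it has children $X,Y$. Their weights satisfy $x,y\ge\alpha(1-r)\ge\beta$.

If $x\ge\alpha$, return $(X,(Y,R))$. The pair $y,r$ is balanced because $y,r\ge\beta$ and $y+r\le1-\alpha$. The root is balanced because $x\ge\alpha$ and $y+r\ge2\beta\ge\alpha$.

If $x<\alpha$, then $y>1-2\alpha>r$. So $Y$ has children $Y_1,Y_2$, with weights $y_1,y_2\ge\alpha(1-2\alpha)$. Return $((X,Y_1),(Y_2,R))$. Each side of the root weighs at least $\beta+\alpha(1-2\alpha)\ge\alpha$. So the root is balanced, and $x\ge\beta\ge\alpha(x+y_1)$. The assumption on $\alpha$ gives $(1-\alpha)(1-2\alpha)\ge\alpha$, so $(1-\alpha)y_1\ge\alpha^2\ge\alpha x$. Thus the pair $x,y_1$ is balanced. The same argument applies to $r,y_2$, since $r$ also lies in $[\beta,\alpha)$.
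\end{proof}

To avoid special cases for deleted keys, we group each subtree with the key that follows it. Let $S(v)$ consist of the keys in $v$ together with the next key $z$ of $T$ after $v$, where $z=\infty$ if there is none. Then $|S(v)|=w(v)$. Let $S'(v)$ be $S(v)\cup B(v)$ when computing a union, and $S(v)\setminus B(v)$ when computing $T\setminus B$. If $v$ has children $l$ and $r$, then both $S(v)$ and $B(v)$ are divided between them just after $\key(v)$. Hence
\begin{equation}\label{eq:concat}
S'(v)\text{ is }S'(l)\text{ followed by }S'(r).
\end{equation}

Algorithm~\ref{alg:update} returns $S'(v)$ as a pair: a weight-balanced tree on all elements but the largest, and the largest element. This tree has weight $|S'(v)|$. We set $\varepsilon=\alpha^2/2$.

\begin{algorithm}[h]
\caption{\textsc{Update}$(v,z)$, where $z$ is the key that follows subtree $v$}\label{alg:update}
\lIf{$u(v)=0$}{\Return the original subtree $v$ and $z$}
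\If{$u(v)\ge\varepsilon w(v)$}{
  compute $S'(v)$ by flattening $v$, appending $z$, merging with $B(v)$ and packing\;
  \Return a perfectly balanced tree on all but the last element, and the last element\;
}
\textbf{in parallel:} $(P,k)\gets\textsc{Update}(v.\mathit{left},\key(v))$ and $(R,k')\gets\textsc{Update}(v.\mathit{right},z)$\;
\Return $(\textsc{Link}(P,k,R),\,k')$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:set}]
First apply Lemma~\ref{lem:route}. For $T\cap B$ or $B\setminus T$, pack the marked or the unmarked elements of $B$ and build a tree on them. For $T\cup B$ or $T\setminus B$, output the tree returned by $\textsc{Update}(T,\infty)$.

By~\eqref{eq:concat}, \textsc{Update} is correct provided that $S'(v)$ is nonempty in every call and Lemma~\ref{lem:rotate} applies. At the root, $S'$ contains $\infty$. A call that recurses has $1\le u(v)<\varepsilon w(v)$, so $v$ is internal. Its children satisfy
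\[
|S'(l)|,\,|S'(r)|\ge(\alpha-\varepsilon)w(v)>0
\qquad\text{and}\qquad
|S'(l)|+|S'(r)|\le(1+\varepsilon)w(v).
\]
Since $\varepsilon(1+\beta)\le\alpha^2=\alpha-\beta$, we have $\alpha-\varepsilon\ge\beta(1+\varepsilon)$. Both conditions follow.

Every call is on a node that routing copied, so Lemma~\ref{lem:route} bounds the number of calls. A call that rebuilds takes $O(w(v)+u(v))=O(u(v))$ work. The sets $B(v)$ of these calls are disjoint, so they take $O(m)$ work in total. Any other call does $O(1)$ work of its own. Finally, a path in the recursion consists of $O(\log n)$ constant-time steps and at most one rebuild, so the span is $O(\log n)$.
\end{proof}

\section{Random Permutation}\label{sec:perm}

The algorithm of~\cite{BFGS} constructs the dependence forest of the sequential shuffle and executes it asynchronously. With integer sorting available, we can use the classical reduction instead (see~\cite{RR}). Give each item an independent uniform key from $[0,n)$ and sort by Lemma~\ref{lem:int}. Then, in parallel over the groups of equal keys, shuffle each group sequentially in linear time~\cite{Durstenfeld}.

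\begin{theorem}\label{thm:perm}
This algorithm outputs a uniformly random permutation in $O(n)$ expected work and $O(\log n)$ span whp.
\end{theorem}

\begin{proof}
Given the keys, the output is uniform among the orders that are sorted by key, whatever the scheduler does. Its distribution is therefore invariant under renaming the items, and so it is uniform. The shuffles take $O(n)$ work. Some group has $t$ or more items with probability at most $n\binom nt n^{-t}\le n/t!\le2n\cdot2^{-t}$, so they take $O(\log n)$ span whp.
\end{proof}

\section{Range Minimum Queries}\label{sec:rmq}

The task is to preprocess an array $A$ of size $n$ so that $\min A[i..j]$ can be found in constant time. We use the table of prefix and suffix minima from~\cite{BFGS} between blocks, and the bit masks of Alstrup et al.~\cite{AGKR} within blocks.

\begin{theorem}\label{thm:rmq}
After deterministic preprocessing with $O(n)$ work and $O(\log n)$ span, each range minimum query takes constant time.
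\end{theorem}

\begin{proof}
Tabulate $\lfloor\log x\rfloor$ for $x\le2n$ by filling the ranges $[2^k,2^{k+1})$ in parallel. This gives the highest set bit of such an $x$ in constant time. It also gives the lowest, which is the highest set bit of $x\oplus(x-1)$, where $\oplus$ is exclusive or. Cut $A$ into blocks of length $\lfloor\log n\rfloor$. A query consists of at most two ranges within a block and one range of whole blocks.

For a position $j$, let $D_j$ be the set of positions $p\le j$ in its block with $A[p]=\min A[p..j]$, stored as a bit mask. To obtain $D_j$ from $D_{j-1}$, delete the last position while its value exceeds $A[j]$, and then insert $j$. Each block is processed sequentially in $O(\log n)$ time. Within a block, $\min A[i..j]$ is attained at the first position of $D_j$ that is at least $i$.

Number the blocks from $0$, and pad their number to a power of two $q=O(n/\log n)$. For all dyadic intervals of blocks in parallel, compute the prefix and suffix minima of the block minima. This takes $O(q\log q)=O(n)$ work and $O(\log n)$ span. Blocks $i<j$ lie in adjacent dyadic intervals of length $2^k$, where $k=\lfloor\log(i\oplus j)\rfloor$. So one suffix minimum and one prefix minimum cover the blocks from $i$ to $j$.
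\end{proof}

\section{Tree Contraction}\label{sec:tree}

As in~\cite{BFGS}, the input is a rooted binary tree with $n$ leaves in which each internal node has two children. It must be reduced to one leaf by rakes, never removing two adjacent internal nodes at once. After adding a sentinel above the root, we can run Algorithm~\ref{alg:contract}, and only the priorities remain to be chosen. We take them from the odd-even raking order of the PRAM algorithms~\cite{ADKP,KD}, using subtree labels like those of Schieber and Vishkin~\cite{SV}.

Form the Euler tour~\cite{TV}, the list of the events of entering and leaving each node in a depth-first traversal. Its links are determined locally. Rank it by Theorem~\ref{thm:list}. A prefix sum then numbers the leaves $1,\dots,n$ from left to right, and gives each node its interval $[i,j]$ of leaves.

The \emph{label} of leaf $i$ is the number of trailing zeros of $i$ in binary. Between two leaves with equal labels there is always a leaf with a larger label. The largest label below a node $v$ with interval $[i,j]$ is $M(v)=\lfloor\log((i-1)\oplus j)\rfloor$, which we read from the table of Section~\ref{sec:rmq}. Siblings have adjacent intervals, so their values of $M$ differ. For an internal node $v$, call the child with the smaller value light, and let $\ell(v)<M(v)$ be that value. The priority of $v$ is $\ell(v)$, with ties broken by address.

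\begin{theorem}\label{thm:tree}
Tree contraction takes $O(n)$ work in the worst case and $O(\log n)$ span whp.
\end{theorem}

\begin{proof}
The priorities are computed within these bounds. An inner node $x$ in the light subtree of $v$ has $\ell(x)<M(x)\le\ell(v)$, so~\eqref{eq:light} holds. By Lemma~\ref{lem:contract} it suffices to show $H\le2\log n$.

Suppose that $u\ne v$ have $\ell(u)=\ell(v)=k$ and have their light children on the same side, say the left. We claim that some node $z$ on the path between them has labels above $k$ in both of its subtrees, so that $\ell(z)>k$. If neither node is an ancestor of the other, take their lowest common ancestor, since $M(u),M(v)>k$. Otherwise let $u$ be the ancestor. Then $v$ is in the right subtree of $u$, because $\ell<k$ throughout the left one. The light subtrees of $u$ and $v$ both have largest label $k$, so a leaf $y$ with a larger label lies between them. This leaf is in the right subtree of $u$ and to the left of the subtree of $v$. Take $z$ to be the lowest common ancestor of $y$ and $v$.

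Such nodes $u$ and $v$ cannot both dominate a node $x$. Indeed, the path between them is covered by their paths to $x$, on which $\ell\le k$. Hence $x$ has at most two dominators for each value of $\ell$, one per side. Since $0\le\ell<\lfloor\log n\rfloor$, we get $H\le2\log n$.
\end{proof}

Theorems~\ref{thm:list}, \ref{thm:sort}, \ref{thm:semi}, \ref{thm:set}, \ref{thm:perm}, \ref{thm:rmq} and~\ref{thm:tree} together prove Theorem~\ref{thm:main}.

\end{document}
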